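# Courant algebroids from the Liouville form: a short proof of the Ševera–Roytenberg theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that symplectic NQ-manifolds of degree 2 correspond to Courant algebroids, including the classification of the underlying symplectic N-manifolds. The starting point is that the canonical primitive of a degree 2 symplectic form is automatically in normal form, and its coefficients are the momenta. The proof needs no Atiyah algebroid, connection, auxiliary Poisson algebra, change-of-coordinates formula or coordinate expansion of the master equation.

## 1. The theorem

An *N-manifold* $M$ is a manifold $M_0$ with a sheaf $\mathcal A=\bigoplus_{k\ge0}\mathcal A^k$ of graded-commutative algebras, locally freely generated over $\mathcal A^0=C^\infty_{M_0}$ by finitely many coordinates of positive weight. Dimensions and ranks are constant. We also write $\mathcal A^k$ for global sections, and $|F|$ for the weight of $F$. Isomorphisms preserve weights and may cover any diffeomorphism of the bases.

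A *symplectic N-manifold of degree 2* carries a closed nondegenerate 2-form $\Omega$ of weight 2. It is a *symplectic NQ-manifold* if it also carries a vector field $Q$ of weight 1 that preserves $\Omega$ and satisfies $Q^2=0$.

A *pseudo-Euclidean bundle* is a vector bundle $E\to M_0$ with a nondegenerate symmetric pairing $\langle\,,\rangle$. A *Courant algebroid* ([LWX]; we use [R2, Definition 4.2]) is such a bundle with a bundle map $\rho:E\to TM_0$, the anchor, and an $\mathbb R$-bilinear operation $\circ$ on $\Gamma(E)$, satisfying:

- **(C1)** $e\circ(e_1\circ e_2)=(e\circ e_1)\circ e_2+e_1\circ(e\circ e_2)$;
- **(C2)** $\rho(e_1\circ e_2)=[\rho(e_1),\rho(e_2)]$;
- **(C3)** $e_1\circ(fe_2)=f(e_1\circ e_2)+(\rho(e_1)f)\,e_2$;
- **(C4)** $\langle e,\,e_1\circ e_2+e_2\circ e_1\rangle=\rho(e)\langle e_1,e_2\rangle$;
- **(C5)** $\rho(e)\langle e_1,e_2\rangle=\langle e\circ e_1,e_2\rangle+\langle e_1,e\circ e_2\rangle$.

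To a symplectic N-manifold of degree 2 we attach the vector bundle $E$ with $\Gamma(E)=\mathcal A^1$, and the pairing $\langle e_1,e_2\rangle=\{e_1,e_2\}$ given by the Poisson bracket. As recalled in §3, the possible vector fields $Q$ are exactly the fields $\{\Theta,\cdot\}$ with $\Theta\in\mathcal A^3$ and $\{\Theta,\Theta\}=0$.

**Theorem** (Ševera [Š, Letter 7]; Roytenberg [R2, Theorems 3.3 and 4.5]).

**(a)** *The bundle attached to a symplectic N-manifold of degree 2 is pseudo-Euclidean. Every pseudo-Euclidean bundle arises in this way. Every isometric isomorphism between two attached bundles is induced by a unique symplectomorphism.*

**(b)** *For each such manifold, the formulas*
$$\rho(e)f=\{\{e,\Theta\},f\},\qquad e_1\circ e_2=\{\{e_1,\Theta\},e_2\}$$
*define a bijection from $\mathcal A^3$ to the set of pairs $(\rho,\circ)$ satisfying (C3)–(C5).*

**(c)** *The pair also satisfies (C1) and (C2) if and only if $\{\Theta,\Theta\}=0$.*

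*Consequently, symplectic NQ-manifolds of degree 2 and Courant algebroids, with their isomorphisms, form equivalent categories. In particular, their isomorphism classes are in one-to-one correspondence.*

## 2. Earlier proofs and what is new

Roytenberg's thesis [R1] treats $E=A\oplus A^*$, and Ševera [Š] credits Weinstein with the construction for a general Courant algebroid. I know of three routes to the theorem.

1. **Coordinates** [R2]. One identifies $\mathcal A^2$ with the sections of the Atiyah algebroid of $E$, constructs $M$ inside $T^*[2]E[1]$, and derives the affine transformation law of the momenta. One then defines $\Theta$ in Darboux charts, checks its invariance under that law, and expands $\{\Theta,\Theta\}$. A detailed account of (a), also through the Atiyah algebroid, is in [BCMZ]. Recent work such as [BC] refers to these two sources.

2. **Connections** [Ro, KW1, GMX]. A metric connection gives a global model $T^*[2]M_0\oplus E[1]$, whose Poisson bracket involves the curvature. The function $\Theta$ is assembled from the anchor and a torsion 3-form. That every $M$ is isomorphic to such a model requires a classification theorem.

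3. **Multidifferential operators** [KW2, R3, CM]. One constructs a graded Poisson algebra that contains Courant brackets by definition. The work lies in building its product and bracket and in identifying it with $\mathcal A$. The identification in [CM] takes (a) as input.

The contribution of this paper is the proof. Its main new step, which I have not found in the literature, is to derive (a) directly from the 1-form $\alpha=\frac12\iota_\epsilon\Omega$, where $\epsilon$ is the Euler field. The trivial identity $\iota_\epsilon\alpha=0$ forces a normal form with *unique* momenta, in every chart and every frame, orthonormal or not. Part (b) then needs only the brackets with functions on the base and the exterior algebra of $E$. We never compute the bracket of a momentum with a section or with another momentum.

| Task | Earlier tools | Here |
|---|---|---|
| $E$ determines $M$ | Atiyah algebroid and a presentation of $\mathcal A$ | Read off the coefficients of $\alpha$ |
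| $M$ exists | Symplectic realization, Rothstein bracket, or operator algebra | Local models glue by uniqueness |
| $\Theta$ exists | Invariance check, torsion, or comparison of algebras | Match the anchor; what remains is a 3-form |

Several ingredients are borrowed, and all of them are proved below.

- The primitive $\alpha$ and the Hamiltonian formula in §3 are in [R2, Lemma 2.2]. A primitive of the same shape is written down for the connection model in [GMX, §2.2]. Reading momenta off a primitive is the classical way to recognize a cotangent bundle.
- Lemma 2 is standard and is used in [CM].
- Statement (b) is known; see for example [ALN]. Our proof is a connection-free symbol argument, suggested by the sequence $0\to\wedge^3E\to\mathcal A^3\to E\otimes TM_0\to0$ of [R2]; compare [KW2].
- The identities (5)–(7), and their use in (c), belong to the usual calculus of derived brackets [KS, R1, KW1].

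## 3. Conventions

We assume only Cartan calculus and the fact that a symplectic form defines a Poisson bracket.

Interchanging a $k$-form of weight $m$ with an $l$-form of weight $n$ gives the sign $(-1)^{kl+mn}$. We have $\iota_XdF=XF$ and $\mathcal L_X=d\iota_X+\iota_Xd$. The Euler field is defined by $\epsilon F=|F|F$, so $\mathcal L_\epsilon$ multiplies a homogeneous form by its weight.

Put $\iota_{X_F}\Omega=dF$ and $\{F,G\}=X_FG$. This bracket has weight $-2$ and satisfies
$$\{F,G\}=-(-1)^{|F||G|}\{G,F\},$$
$$\{F,\{G,K\}\}=\{\{F,G\},K\}+(-1)^{|F||G|}\{G,\{F,K\}\}.$$
By weight, $\{\mathcal A^0,\mathcal A^0\}=\{\mathcal A^1,\mathcal A^0\}=0$. So the pairing on $\Gamma(E)$ is $\mathcal A^0$-bilinear, and it is symmetric. On the subalgebra $\Gamma(\wedge E)\subset\mathcal A$, the derivation $\{e,\cdot\}$ is the contraction $i_e$ with $\langle e,\cdot\rangle$.

Every $X_F$ preserves $\Omega$. Conversely, let $X$ have weight $m\ge0$ and preserve $\Omega$. Then $\beta=\iota_X\Omega$ is closed, so
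$$(m+2)\beta=\mathcal L_\epsilon\beta=d\iota_\epsilon\beta .$$
Hence $X=X_F$ with $F\in\mathcal A^{m+2}$. This $F$ is unique, since $(m+2)F=\iota_\epsilon dF$.

For $Q=X_\Theta$ with $\Theta\in\mathcal A^3$, the Jacobi identity gives
$$Q^2=\{H,\cdot\},\qquad H=\tfrac12\{\Theta,\Theta\}.\tag{1}$$
So NQ-structures on $(M,\Omega)$ correspond bijectively to functions $\Theta\in\mathcal A^3$ with $\{\Theta,\Theta\}=0$.

## 4. The Liouville form and the proof of (a)

### The local model

Take coordinates $x^i,\xi^a,p_i$ of weights $0,1,2$, and a symmetric matrix $g_{ab}(x)$ with inverse $g^{ab}(x)$. Put
$$\alpha=\tfrac12g_{ab}\,\xi^a d\xi^b-p_i\,dx^i,\tag{2}$$
$$\Omega=d\alpha=dx^i\,dp_i+\tfrac12g_{ab}\,d\xi^ad\xi^b+\tfrac12dg_{ab}\,\xi^ad\xi^b.\tag{3}$$
The map $X\mapsto\iota_X\Omega$ sends
$$\partial_{p_i}\mapsto-dx^i,\qquad \partial_{\xi^a}\mapsto g_{ab}\,d\xi^b\ \ (\mathrm{mod}\ dx),\qquad \partial_{x^i}\mapsto dp_i\ \ (\mathrm{mod}\ d\xi).$$
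It is triangular with invertible diagonal blocks, so $\Omega$ is symplectic. Moreover $X_f=-(\partial_if)\,\partial_{p_i}$ for $f\in\mathcal A^0$, and $X_{\xi^a}=g^{ab}\partial_{\xi^b}$ modulo the $\partial_{p_i}$. Therefore
$$\{F,f\}=\frac{\partial f}{\partial x^i}\frac{\partial F}{\partial p_i},\qquad\{\xi^a,\xi^b\}=g^{ab}.\tag{4}$$

### The normal form

Now let $(M,\Omega)$ be any symplectic N-manifold of degree 2. Its *Liouville form* is $\alpha=\frac12\iota_\epsilon\Omega$. It has weight 2 and satisfies
$$d\alpha=\tfrac12\mathcal L_\epsilon\Omega=\Omega,\qquad\iota_\epsilon\alpha=\tfrac12\iota_\epsilon\iota_\epsilon\Omega=0.$$

**Lemma 1.** *Let $x^i$ be any coordinates on an open set $U\subset M_0$, and let $\xi^a$ be any frame of $E|_U$. Then the Liouville form is given by (2) for unique $g_{ab}\in\mathcal A^0(U)$ and $p_i\in\mathcal A^2(U)$. The matrix $g$ is symmetric and invertible, and $(x,\xi,p)$ is a coordinate system on $M|_U$.*

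*Proof.* Locally, complete $(x,\xi)$ to a coordinate system by coordinates $y^I$ of weight at least 2. Like any 1-form of weight 2, $\alpha$ has a unique expansion
$$\alpha=\tfrac12g_{ab}(x)\,\xi^ad\xi^b-p_i\,dx^i+h_I(x)\,dy^I,$$
where $|p_i|=2$, and $h_I=0$ unless $|y^I|=2$. The identity $\iota_\epsilon\alpha=0$ reads
$$\tfrac12g_{ab}\,\xi^a\xi^b+2h_I\,y^I=0.$$
So $g$ is symmetric and $h=0$, which gives (2). The forms $dx^i,d\xi^a$ are independent, so $g$ and $p$ are unique. They are therefore defined on all of $U$.

Write $p_i=P_{iI}(x)\,y^I+(\text{terms quadratic in }\xi)$. Setting $\xi=y=0$ in the coefficients of $\Omega=d\alpha$ leaves
$$P_{iI}\,dx^idy^I+\tfrac12g_{ab}\,d\xi^ad\xi^b.$$
This form is nondegenerate. Hence $g$ is invertible, and $P$ is square and invertible. In particular every $y^I$ has weight 2, and the $p_i$ can replace the $y^I$ as coordinates. ∎

### Proof of (a)

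By Lemma 1 and (4), the pairing on $E$ is nondegenerate.

*Isometries lift uniquely.* Suppose the bundles attached to $M$ and $M'$ are related by a given isometric isomorphism. Use it to identify the bases and the bundles. We must show that exactly one symplectomorphism is the identity on $\mathcal A^0$ and $\mathcal A^1$.

Choose $x$ and $\xi$ over an open set $U$. Lemma 1 gives $(g,p)$ for $M$ and $(g',p')$ for $M'$, and $g=g'$ by (4). An isomorphism of N-manifolds preserves $\epsilon$, so it is symplectic if and only if it matches the Liouville forms. If it fixes $x$ and $\xi$, then by (2) this means that it matches $p_i$ with $p_i'$.

Both $(x,\xi,p)$ and $(x,\xi,p')$ are coordinate systems, so there is exactly one such isomorphism over $U$. By uniqueness, these local isomorphisms agree on overlaps and define the required lift.

*Every bundle occurs.* Given a pseudo-Euclidean bundle $E$, cover $M_0$ by charts $U$ with frames $\xi^a$. Over each chart take the local model with $g^{ab}=\langle\xi^a,\xi^b\rangle$. By (4), its attached bundle is $E|_U$.

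Over each overlap, the identity of $E$ lifts to a unique symplectomorphism between the two models. By uniqueness, these lifts satisfy the cocycle condition. So the models glue to a symplectic N-manifold of degree 2 with attached bundle $E$. ∎

## 5. Proofs of (b) and (c)

**Lemma 2.** *Let $F\in\mathcal A^k$ with $k>0$. If $F$ Poisson-commutes with $\mathcal A^0$ and $\mathcal A^1$, then $F=0$. If $E$ has positive rank, it suffices that $F$ commutes with $\mathcal A^1$.*

*Proof.* Using cutoff functions, we may work in a chart as in Lemma 1. By (4), $F$ does not depend on $p$, so it is a section of $\wedge^kE$. All its contractions $i_eF$ vanish, so $F=0$.

If the rank is positive, every function $f$ on the chart is a bracket of sections: $f=\{f\xi^1,\,g_{1b}\xi^b\}$. So by the Jacobi identity, commuting with $\mathcal A^1$ implies commuting with $\mathcal A^0$. ∎

If $E$ has rank zero, then $\mathcal A^3=0$ and the only pair $(\rho,\circ)$ is zero, so (b) and (c) hold. For these two proofs, assume that the rank is positive.

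Given $\Theta\in\mathcal A^3$, put
$$Q=\{\Theta,\cdot\},\qquad \ell_e=\{Qe,\cdot\}.$$
Since $\{e,\Theta\}=Qe$, the formulas in (b) say that $\rho(e)$ and $e\circ{}$ are the restrictions of $\ell_e$ to $\mathcal A^0$ and $\mathcal A^1$.

### Proof of (b)

*The axioms hold.* The operator $\ell_e$ is an even derivation of both the product and the bracket. So $\rho(e)$ is a vector field, and (C3) and (C5) hold.

The operator $Q$ is an odd derivation of the bracket. Applying it to $\{e,f\}=0$ and to $\{e_1,e_2\}=\langle e_1,e_2\rangle$ gives
$$\rho(e)f=\langle e,Qf\rangle,\tag{5}$$
$$e_1\circ e_2+e_2\circ e_1=Q\langle e_1,e_2\rangle.\tag{6}$$
By (5), $\rho$ is a bundle map. Pairing (6) with $e$ and using (5) gives (C4).

The pairs satisfying (C3)–(C5) form a vector space, and the map $\Theta\mapsto(\rho,\circ)$ is linear.

*Injectivity.* If $\{\{\Theta,e_1\},e_2\}=0$ for all $e_1,e_2$, then two applications of Lemma 2 give $\Theta=0$.

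*Surjectivity.* Let $(\rho,\circ)$ satisfy (C3)–(C5). We first match the anchor. Define $Df\in\Gamma(E)$ by $\langle e,Df\rangle=\rho(e)f$. On a chart $U$, put $\Theta_U=(Dx^i)\,p_i$. By (4),
$$\{\Theta_U,f\}=(\partial_if)\,Dx^i=Df.$$
The expression $\{F,f\}$ is $\mathcal A^0$-linear in $F$. So a partition of unity gives a global $\Theta_0=\sum\chi_U\Theta_U$ with $\{\Theta_0,f\}=Df$. By (5), $\Theta_0$ has anchor $\rho$. After subtracting the pair defined by $\Theta_0$, we may assume that $\rho=0$.

Now $\langle e_1\circ e_2,e_3\rangle$ is skew in $e_1,e_2$ by (C4), and skew in $e_2,e_3$ by (C5). It is $\mathcal A^0$-linear in $e_3$, hence in all three arguments. So it is a 3-form on $E$.

On the other hand, a function $\Theta\in\Gamma(\wedge^3E)$ has zero anchor, and its 3-form is
$$\{\{\{e_1,\Theta\},e_2\},e_3\}=-\,i_{e_3}i_{e_2}i_{e_1}\Theta.$$
The pairing is nondegenerate, so every 3-form is obtained in this way, and the 3-form determines $\circ$. ∎

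### Proof of (c)

Apply $Q$ to $e_1\circ e_2=\{Qe_1,e_2\}$ and use (1):
$$Q(e_1\circ e_2)=\{\{H,e_1\},e_2\}+\{Qe_1,Qe_2\}.$$
Taking Hamiltonian vector fields gives
$$\ell_{e_1\circ e_2}-[\ell_{e_1},\ell_{e_2}]=\{\{\{H,e_1\},e_2\},\cdot\,\}.\tag{7}$$
Axiom (C1) says that the left side vanishes on $\mathcal A^1$, and (C2) says that it vanishes on $\mathcal A^0$. So $H=0$ implies both.

Conversely, (C1) gives $\{\{\{H,e_1\},e_2\},e_3\}=0$ for all $e_1,e_2,e_3$. Three applications of Lemma 2, in weights 2, 3 and 4, give $H=0$. ∎

### The equivalence of categories

By §3 and (a)–(c), every symplectic NQ-manifold of degree 2 defines a Courant algebroid, and every Courant algebroid arises in this way.

By (a), symplectomorphisms correspond bijectively to isometric isomorphisms. The formulas in (b) are natural and determine $\Theta$. Hence a symplectomorphism matches $\Theta$ with $\Theta'$, or equivalently $Q$ with $Q'$, if and only if its isometry matches $(\rho,\circ)$ with $(\rho',\circ')$. This completes the proof of the Theorem. ∎

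## 6. Two complements

These recover the remaining assertions of [R2, Theorem 3.3]. Neither was used above.

**The minimal symplectic realization.** The submanifold of $T^*[2]E[1]$ constructed in [R2] has attached bundle $E$. By (a), it is canonically isomorphic to the manifold glued in §4. So our correspondence is the same as Roytenberg's.

**The Atiyah algebra.** This is the Lie algebra of pairs $(v,\Delta)$, where $v$ is a vector field on $M_0$ and $\Delta$ is a linear operator on $\Gamma(E)$ such that
$$\Delta(fe)=f\Delta e+(vf)e,\qquad v\langle e_1,e_2\rangle=\langle\Delta e_1,e_2\rangle+\langle e_1,\Delta e_2\rangle.$$

**Proposition.** *Restriction to $\mathcal A^0$ and $\mathcal A^1$ is an isomorphism from the Lie algebra of weight 0 vector fields preserving $\Omega$ onto the Atiyah algebra.*

*Proof.* By §3, these vector fields are the $\{F,\cdot\}$ with $F\in\mathcal A^2$. They are derivations of the product and the bracket, so restriction is a homomorphism into the Atiyah algebra. It is injective by Lemma 2.

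Given $(v,\Delta)$, patch the local functions $v^ip_i$ by a partition of unity. By (4), the result acts on $\mathcal A^0$ as $v$. After subtracting its image we may assume $v=0$. Then $\Delta$ is a skew endomorphism of $E$, so $\Delta e=-i_eF=\{F,e\}$ for some $F\in\Gamma(\wedge^2E)$. ∎
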